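\documentclass[journal,twoside]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ftwo}{{\mathbb F}_{2}}
\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\Tr}{{\operatorname{Tr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\ind}{{\operatorname{ind}}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Mc}{{\mathcal M}^{\#}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\PS}{{\mathcal{PS}}_{ap}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\begin{document}

\title{Niho and $\PS$ Bent Functions in the Completed Maiorana-McFarland Class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
In this paper, we determine which bent functions in Dillon's two classes
attached to the Desarguesian spread are EA-equivalent to Maiorana-McFarland
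functions. A Niho bent function has this property if and only if its oval is
a translation oval, that is, if and only if it is equivalent to a quadratic
or a Leander-Kholosha function. The proof needs no classification of
o-polynomials. In class $\PS$, the only function with this property, up to
equivalence, is $\Tr(y/x)$. We also calculate the linearity index of every
$\PS$ function and bound it for the remaining Niho bent functions. In $2m$
variables with $m\geq 5$ prime, the index in both classes is either $m$
or~$1$.
\end{abstract}

\begin{IEEEkeywords}
Bent function, linearity index, Maiorana-McFarland class, Niho bent function,
o-polynomial, partial spread, translation oval.
\end{IEEEkeywords}

\section{Introduction}
 \label{sec:intro}
A Boolean function of $n$ variables assigns a bit to every vector of
$\ftwo^n$. Here $n=2m$ is even, and the vectors are treated as points of the
plane over the field with $2^m$ elements. Such functions are the nonlinear
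ingredient of many symmetric ciphers, and their distance from the affine
functions is one of the main measures of their quality.

This distance is largest for the bent functions of Rothaus \cite{Ro76}. They
are also the characteristic functions of Hadamard difference sets in
elementary abelian $2$-groups, and their classification is out of reach. The
most flexible primary construction is that of Maiorana and McFarland
\cite{McFa73}, which gives bent functions that are affine on all cosets of an
$m$-dimensional subspace. The first question asked about any other
construction is how it meets the completed Maiorana-McFarland class $\Mc$.
The recent survey \cite{PaPoZhKu26} is devoted to this question.

Dillon's thesis \cite{Di74} contains two classes built on the Desarguesian
spread. Functions in class $\PS$ are constant on the nonzero vectors of each
member of the spread. Dillon showed by an example in eight variables that
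$\PS$ is not contained in $\Mc$. Weng, Feng and Qiu \cite{WeFeQi07} then
proved, using $2$-ranks, that almost all $\PS$ functions lie outside $\Mc$.
Further exclusion results are reviewed in \cite{PaPoZhKu26}, and
generalizations of $\PS$ and of the Maiorana-McFarland class are studied in
\cite{Al26}.

Functions in the second class, now denoted by $\Hc$, are linear on each
member of the spread. Carlet and Mesnager \cite{CaMe11} identified them with
the Niho bent functions of Dobbertin \emph{et al.} \cite{Do06} and showed
that they correspond to o-polynomials. They left open which of the functions
coming from nonlinear o-polynomials belong to $\Mc$. The Leander-Kholosha
functions \cite{LeKh06} do belong to it \cite{CaHeKhMe11}, while two binomial
families do not, as was shown in \cite{BuCaHeKhMe12} by calculating
second-order derivatives. These results concern particular families or
typical members of a class. To the best of our knowledge, neither
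$\Hc\cap\Mc$ nor $\PS\cap\Mc$ has been determined. For $\Hc$, this cannot be
done family by family, since o-polynomials are not classified.

In this paper, we determine both intersections in every even dimension. We
prove that $\Hc\cap\Mc$ consists, up to EA-equivalence, of the quadratic and
the Leander-Kholosha functions, and that $\PS\cap\Mc$ is contained in a single
EA-equivalence class. We also show that the other functions are far from
$\Mc$, in the sense that their linearity index is small. Our starting point is
the observation of Budaghyan, Kholosha, Carlet and Helleseth
\cite{BuKhCaHe14} that each term of an o-polynomial contributes to the bent
function a block whose shape and algebraic degree are fixed by the lowest
one-digit of the exponent. They used it to find univariate forms. We use the
same decomposition to control cancellation in second-order derivatives.
Section~\ref{sec:prelim} sets up the notation and the calculus of derivatives,
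and Section~\ref{sec:classes} recalls the two classes. The decomposition is
given in Section~\ref{sec:form}. Niho bent functions are treated in
Section~\ref{sec:niho} and class $\PS$ in Section~\ref{sec:ps}.

\section{Notation and Preliminaries}
 \label{sec:prelim}
Throughout, $n=2m$ with $m\geq 2$, $q=2^m$, $V=\fq\times\fq$, and $\Tr$ is the
absolute trace of $\fq$. A \emph{line} is a one-dimensional $\fq$-subspace of
$V$. The $q+1$ lines make up the Desarguesian spread. All other subspaces and
dimensions are taken over $\ftwo$. A \emph{change of coordinates} is a
substitution from $\GL_2(q)$. Elements of $\Z_m$ are called \emph{positions},
and $[i,j]$ is the cyclic interval $\{i,i+1,\dots,j\}$.

\subsection{Bivariate and Multilinear Forms}
Put $X_i=x^{2^i}$ and $Y_i=y^{2^i}$ for $i\in\Z_m$. A function $V\to\fq$ is
given by a unique polynomial of degree less than $q$ in each of $x$ and $y$.
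Writing the exponents in binary turns it into a unique polynomial of degree at
most one in each of the $2m$ variables $X_i$, $Y_i$. We call this the
\emph{multilinear form} of the function. This description is standard (see,
for instance, \cite{BaSi00}). The total degree of the multilinear form is the
algebraic degree. Squaring a function squares the coefficients and increases
all positions by one.

For $I\subseteq\Z_m$, write $X_I=\prod_{i\in I}X_i$, and use the same
convention for other indexed symbols. A position $i$ is \emph{double} in a
monomial if both $X_i$ and $Y_i$ occur in it, and is a \emph{gap} if neither
occurs. At any other position, the monomial has a \emph{letter}, $X$ or $Y$.

\subsection{Bent Functions and Class $\Mc$}
A function $f:V\to\ftwo$ is \emph{bent} if
$\sum_{v\in V}(-1)^{f(v)+l(v)}=\pm q$ for every linear function
$l:V\to\ftwo$. Two functions are \emph{EA-equivalent} if one is obtained from
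the other by an affine permutation of $V$ over $\ftwo$ and the addition of an
affine function. Class $\Mc$ consists of the functions EA-equivalent to
$\Tr(y\pi(x))+h(x)$, where $\pi$ is a permutation of $\fq$ and $h$ is a
Boolean function. The derivative of $f$ in direction $a\in V$ is
$D_af(v)=f(v+a)+f(v)$.

\begin{definition}
A subspace $W$ of $V$ is an \emph{$\M$-subspace} of $f$ if $D_aD_bf=0$ for all
$a,b\in W$, that is, if $f$ is affine on every coset of $W$. The
\emph{linearity index} $\ind(f)$ is the largest dimension of an
$\M$-subspace.
\end{definition}

The index is an EA-invariant and lies between $1$ and $m$ when $f$ is bent
(see \cite{PoPo20}). By Dillon's criterion \cite{Di74}, a bent function
belongs to $\Mc$ if and only if $\ind(f)=m$.

\subsection{Second-Order Derivatives}
Let $\xi_i$ and $\eta_i$ be the formal partial derivatives of a multilinear
form with respect to $X_i$ and $Y_i$. These operators commute and have zero
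squares. Translation by $(a',a'')\in V$ adds $a'^{2^i}$ to $X_i$ and
$a''^{2^i}$ to $Y_i$, which keeps the polynomial multilinear. Hence it acts as
\begin{equation}
 \label{eq:transl}
\prod_{i\in\Z_m}\big(1+a'^{2^i}\xi_i\big)\big(1+a''^{2^i}\eta_i\big)\enspace.
\end{equation}
A change of coordinates brings any two vectors $a,b$ that are independent over
$\ftwo$ to one of the two forms below.

\begin{proposition}
 \label{pr:der}
If $a=(1,0)$ and $b=(0,1)$, then
\begin{equation}
 \label{eq:A}
D_aD_b=\sum_{I\neq\emptyset,\ J\neq\emptyset}\xi_I\eta_J\enspace.
\end{equation}
If $a=(0,1)$ and $b=(0,\beta)$, where $\beta$ has degree $d\geq 2$ over
$\ftwo$, then
\begin{equation}
 \label{eq:B}
D_aD_b=\sum_{|K|\geq 2}s_K\eta_K\enspace.
\end{equation}
Here $s_{\{i,j\}}=0$ if and only if $i\equiv j\pmod d$, and $s_K\neq 0$ if $K$
consists of three positions that are congruent modulo $d$.
\end{proposition}

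\begin{IEEEproof}
Both formulas follow from (\ref{eq:transl}). With $\beta_i=\beta^{2^i}$, the
coefficient of $\eta_K$ for nonempty $K$ is
\[s_K=1+\prod_{i\in K}\beta_i+\prod_{i\in K}(1+\beta_i)\enspace.\]
This is zero for $|K|=1$ and equals $\beta_i+\beta_j$ for $K=\{i,j\}$. For
three positions congruent to $i$, it equals $\beta_i+\beta_i^2\neq 0$.
\end{IEEEproof}

\section{Classes $\Hc$ and $\PS$ of Bent Functions}
 \label{sec:classes}
Class $\Hc$ consists of the bent functions on $V$ that are linear on every
line. We call its members Niho bent functions. The class is preserved by
changes of coordinates. By \cite{CaMe11}, after a linear function has been
added, each of its members has the form
\begin{equation}
 \label{eq:H}
f(x,y)=\Tr\big(xF(yx^{q-2})\big),\qquad F(z)=\sum_{j=1}^{q-1}\lambda_jz^j\enspace.
\end{equation}
Function (\ref{eq:H}) is bent if and only if $F(z)+sz$ is $2$-to-$1$ for every
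nonzero $s\in\fq$, and then $F$ is a permutation. Such an $F$ is called an
\emph{o-polynomial} (we do not require $F(1)=1$). Second-order derivatives do
not see the linear function, so we always take $f$ as in (\ref{eq:H}),
whatever the coordinates. Note that the line $x=0$ is an $\M$-subspace if and
only if $\Tr(xF(z))$ is affine in $z$ for all $x$, that is, if and only if
$F$ is additive.

We need the following known properties of an o-polynomial.
\renewcommand{\theenumi}{\arabic{enumi}}
\renewcommand{\labelenumi}{\theenumi.}
\begin{enumerate}
\item\label{it:even} All exponents occurring in $F$ are even
    \cite[Corollary~8.23]{Hi98}.
\item\label{it:payne} The additive o-polynomials are exactly the monomials
    $\lambda z^{2^i}$ with $\lambda\neq 0$, $0<i<m$ and $\gcd(i,m)=1$
    (Payne \cite{Pa71}, see also \cite[Theorem~8.41]{Hi98}).
\item\label{it:glynn} For $2\leq k\leq m-2$ and $N=1+2+2^k+2^{k+1}$, the
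    coefficient of $z^N$ in $F^{1+2^k}$, reduced modulo $z^q+z$, is zero.
\end{enumerate}
The last property is a case of Glynn's criterion \cite{Gl89} and is quickly
verified. For $e=q-1-2-2^{k+1}$, we have $\sum_z(F(z)+sz)^e=0$ for all
$s\in\fq$. Since $e$ has one-digits at positions $0$ and $k$, the coefficient
of $s^{e-1-2^k}$ in this sum is $\sum_zF(z)^{1+2^k}z^{q-1-N}$. This is the
coefficient in question.

The o-polynomial $z^{2^{m-r}}$ gives a quadratic function for $r=1$. For
$1<r<m$ with $\gcd(r,m)=1$, it gives the Leander-Kholosha function with
parameter $r$, up to EA-equivalence \cite{CaHeKhMe11}.

Class $\PS$ consists of the functions whose support is a union of $q/2$ lines
with the origin removed. They are bent \cite{Di74}, and this class is also
preserved by changes of coordinates. If $f\in\PS$ and
$g(z)=f(1,z)=\sum_{j=0}^{q-1}\lambda_jz^j$, then
\begin{equation}
 \label{eq:PS}
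f(x,y)=\sum_{j=0}^{q-1}\lambda_jx^{q-1-j}y^j\enspace.
\end{equation}
This is clear for $x\neq 0$ and at the origin. On the rest of the line $x=0$,
it holds because $q/2$ is even, so that
$f(0,1)=\sum_zg(z)=\lambda_{q-1}$.

\section{Multilinear Form of a Niho Bent Function}
 \label{sec:form}
The binary expansions of $j$ and $q-j$ share their lowest one-digit and are
complementary above it. This is the observation behind
\cite[Lemma~1]{BuKhCaHe14}, and we restate it in the form we need. For a word
$B=B_1\dots B_k$ in the letters $X$ and $Y$, let $B[t]$ be the monomial with
the letter $B_i$ at position $t+i$ for $1\leq i\leq k$. The empty word gives
the monomial $1$.

\begin{lemma}
 \label{le:form}
For an even $j$ with $0<j<q$, let $l$ be the position of its lowest one-digit
and put $r=m-l$. Let $B$ be the word of length $r-1$ whose $i$th letter is $Y$
if $j$ has a one-digit at position $l+i$, and $X$ otherwise. Put
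$c(B)=\lambda_j^{2^r}$. Then function (\ref{eq:H}) is
\begin{equation}
 \label{eq:form}
f=\sum_{t\in\Z_m}\sum_Bc(B)^{2^t}X_tY_tB[t]=\Tr(xy\Psi)\enspace,
\end{equation}
where $\Psi=\sum_Bc(B)B[0]$ and $B$ runs over all words of length at most
$m-2$.
\end{lemma}

\begin{IEEEproof}
By Property~\ref{it:even}, $f=\sum_j\Tr(\lambda_jx^{q-j}y^j)$ with $j$ even.
If $j=2^l(1+2u)$, then $q-j=2^l(1+2u')$ with $u+u'=2^{r-1}-1$. Therefore,
\[\lambda_jx^{q-j}y^j=\lambda_jX_lY_lB[l]=\big(c(B)X_0Y_0B[0]\big)^{2^l}\enspace.\]
It remains to take the trace and to note that $j\mapsto B$ is a bijection.
\end{IEEEproof}

Three consequences of (\ref{eq:form}) will be used.
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{enumerate}
\item\label{it:level} If $B$ has length $r-1$, we say that $X_tY_tB[t]$ has
    \emph{level} $r$. It has degree $r+1$, its only double position is $t$,
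    and its gaps are the $m-r\geq 1$ positions preceding $t$. In particular,
    all monomials in (\ref{eq:form}) are distinct. The level of $f$ is the
    largest level that occurs. It is one less than the algebraic degree, so it
    does not depend on the coordinates.
\item\label{it:psi} We have $\Psi=\xi_0\eta_0f$. By (\ref{eq:transl}),
    $\xi_0\eta_0$ commutes with translations. Hence $D_aD_bf=0$ implies
    $D_aD_b\Psi=0$.
\item\label{it:low} If $f$ has level at most two, then some line is an
    $\M$-subspace. Indeed, $\Psi$ is then a constant plus the square of an
    $\fq$-linear form. Take a line on which this form vanishes. On each of its
    cosets, $\Psi$ is constant and $xy$ is a polynomial of degree at most two
    in the parameter, so $\Tr(xy\Psi)$ is affine.
\end{enumerate}

\section{Niho Bent Functions in Class $\Mc$}
 \label{sec:niho}
In this section, we first show that an $\M$-subspace of a Niho bent function
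of level at least three lies in a line, apart from a restricted possibility
for $m=4$. Then we study $\M$-subspaces inside a line. Together, these two
steps give the classification.

\subsection{Directions from Different Lines}

\begin{lemma}
 \label{le:indep}
Let $f$ be a Niho bent function of level $r\geq 3$ such that $D_aD_bf=0$ for
$a=(1,0)$ and $b=(0,1)$. Then $m=4$, $r=3$, and the quadratic part of $\Psi$
is
\begin{equation}
 \label{eq:m4}
c_0X_1X_2+c_1(X_1Y_2+Y_1X_2)+c_2Y_1Y_2
\end{equation}
with $c_0,c_1,c_2\in\ftwo$ not all zero.
\end{lemma}

\begin{IEEEproof}
Let $f_k$ be the part of $f$ of level $k$, and let $E_k$ be the sum of the
terms of (\ref{eq:A}) with $|I|+|J|=k$. The parts of $D_aD_bf$ of degrees
$r-1$ and $r-2$ give
\begin{align}
 \label{eq:top}
E_2f_r&=0\enspace,\\
 \label{eq:next}
E_3f_r+E_2f_{r-1}&=0\enspace.
\end{align}
In these equations, we look only at monomials without a double position. Such
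a monomial arises in $E_2(X_tY_tB[t])$ in one of two ways. Either
$\xi_t\eta_t$ deletes position $t$, or $\xi_t\eta_j+\eta_t\xi_j$ deletes a
position $j\neq t$ and leaves at $t$ the letter that stood at $j$. In the
second case, we say that this letter is \emph{moved} from $j$ to $t$.

\emph{Step 1.} Assume $r\leq m-2$. Take $B$ of length $r-1$ with $c(B)\neq 0$,
and move the letter of $X_0Y_0B[0]$ from $1$ to $0$. The gaps of the result
are $1$ and $[r,m-1]$, and these are separated by positions $0$ and $2$. Any
term of $f_r$ contributing to the same monomial has its $m-r\geq 2$
consecutive gaps among them. So it has double position $0$ and is the term we
started with. This contradicts (\ref{eq:top}). Hence $r=m-1$.

\emph{Step 2.} By (\ref{it:psi}), $E_2$ annihilates the part of $\Psi$ of
degree $m-2$. Different pairs of positions produce different sets of gaps, so
each $\xi_i\eta_j+\eta_i\xi_j$ annihilates this part. This means that $c(B)$,
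for $B$ of length $m-2$, is unchanged when two letters are swapped. So
$c(B)=c_w$, where $w$ is the number of letters $Y$ in $B$.

A term of $f_{m-1}$ with double position $t$ has the single gap $t-1$. Thus a
monomial with gaps $\{0,1\}$ and $w$ letters $Y$ arises twice in
(\ref{eq:top}): from $t=1$ by deleting position $1$, and from $t=2$ by moving
a letter from $0$ to $2$. Therefore $c_w^2+c_w^4=0$, that is, $c_w\in\ftwo$
for $0\leq w\leq m-2$. This proves the lemma for $m=4$.

\emph{Step 3.} Assume $m\geq 5$. Consider in (\ref{eq:next}) a monomial with a
set $G$ of three gaps and with $w$ letters $Y$. The terms of $f_{m-1}$ with
double position $t$ contribute only if $t-1\in G$, and there are three cases.
\begin{itemize}
\item If $t\in G$, the operator is $\xi_t\eta_t(\xi_p+\eta_p)$, where $p$ is
    the third gap. The contribution is $c_w+c_{w+1}$.
\item If the letter at $t$ is $X$, the operator is
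    $\eta_t(\xi_p\xi_{p'}+\xi_p\eta_{p'}+\eta_p\xi_{p'})$, where $p,p'$ are
    the other two gaps. The contribution is $c_w+2c_{w+1}=c_w$.
\item If the letter at $t$ is $Y$, the operator is
    $\xi_t(\eta_p\eta_{p'}+\xi_p\eta_{p'}+\eta_p\xi_{p'})$. The contribution
    is $c_{w+1}+2c_w=c_{w+1}$.
\end{itemize}
The terms of $f_{m-2}$ with double position $t$ contribute only if
$t-2,t-1\in G$.

Let $B$ be the word of length $m-3$ formed by the letters of our monomial in
the order of positions $0,\dots,m-1$. Put $\varepsilon_i=1$ if $B_i=Y$ and
$\varepsilon_i=0$ otherwise, with $i$ read modulo $m-3$. Put
$\sigma=c_w+c_{w+1}$, so that $c_{w+\varepsilon_i}=c_w+\varepsilon_i\sigma$.

First take $G=\{0,1,3\}$. From $f_{m-1}$, positions $t=1,2,4$ contribute
$\sigma$, $c_{w+\varepsilon_1}$ and $c_{w+\varepsilon_2}$. From $f_{m-2}$,
only $t=2$ contributes. The letter is moved from $3$ to $2$, which gives
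$c(B)^4$. Hence $c(B)\in\ftwo$ and
\begin{equation}
 \label{eq:cB}
c(B)=(1+\varepsilon_1+\varepsilon_2)\sigma
\end{equation}
for every word $B$ of length $m-3$.

Now take $G=\{0,1,2\}$. From $f_{m-1}$, positions $t=1,2,3$ contribute
$\sigma$, $\sigma$ and $c_{w+\varepsilon_1}$. From $f_{m-2}$, position $t=2$
contributes $c(B)$. Position $t=3$, with the letter moved from $0$ to $3$,
contributes $c(B_2\dots B_{m-3}B_1)$. By (\ref{eq:cB}),
\[\begin{split}
0&=c_w+\varepsilon_1\sigma+(1+\varepsilon_1+\varepsilon_2)\sigma
+(1+\varepsilon_2+\varepsilon_3)\sigma\\
&=c_{w+\varepsilon_3}\enspace.
\end{split}\]
Words with $\varepsilon_3=0$ give $c_0=\dots=c_{m-4}=0$, and words with
$\varepsilon_3=1$ give $c_2=\dots=c_{m-2}=0$. Since $m\geq 5$, all $c_w$
vanish. This contradicts $f$ having level $m-1$.
\end{IEEEproof}

\subsection{Directions from One Line}
Recall that the algebraic degree of $F$ is the largest number of one-digits in
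an exponent occurring in $F$. An exponent whose word has $w$ letters $Y$ has
$w+1$ one-digits.

\begin{lemma}
 \label{le:dep}
Let $W$ be a subspace of $\fq$ of dimension at least two with $1\in W$. Assume
that $\{0\}\times W$ is an $\M$-subspace of the Niho bent function
(\ref{eq:H}). Then either $F$ is additive, or $F$ has algebraic degree at most
three and $W$ lies in a proper subfield of $\fq$.
\end{lemma}

\begin{IEEEproof}
Take any $\beta\in W\setminus\ftwo$, let $d$ be its degree, and let $\Delta$
be operator (\ref{eq:B}). We regard $f$ and $\Psi$ as polynomials in the
variables $X_i$ with coefficients that are polynomials in the $Y_i$. Then
$\Delta$ annihilates each of these coefficients.

\emph{Step 1.} Take $T\subseteq\{1,\dots,m-2\}$, and put
$p=1+\max(T\cup\{0\})$ and $A=\{1,\dots,p-1\}\setminus T$. The coefficient of
$X_T$ in $\Psi$ has the form
\[Y_A\big(\gamma_0+\gamma_1Y_p+\gamma_2Y_pY_{p+1}+\cdots\big)\enspace.\]
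Assume that it is nonzero, and let $\gamma_kY_S$ be its term of highest
degree. Apply $\Delta$ and look at degree $|S|-2$. We get $s_K=0$ for all
pairs $K\subseteq S$, so all positions in $S$ are congruent modulo $d$. If
$|S|\geq 3$, look at degree $|S|-3$. The other terms contribute nothing there,
since they involve only pairs from $S$. So $s_K=0$ for all triples
$K\subseteq S$, contrary to Proposition~\ref{pr:der}.

Thus a word with $c(B)\neq 0$ has at most two letters $Y$, and if it has two,
their distance is divisible by $d$. In particular, $F$ has algebraic degree at
most three. If the degree is three, fix a word with $c(B)\neq 0$ and two
letters $Y$, at distance $u$. Then $0<u<m$ and $\beta^{2^u}=\beta$ for all
$\beta\in W$, as required.

\emph{Step 2.} It remains to consider $F$ of algebraic degree two. Take a
monomial of $f$ that is quadratic in the $Y_i$. Let $t$ be its double position
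and $[e,t-1]$ its gaps, and write it as $X_TY_tY_v$. Then
\[E=\Z_m\setminus T=[e,t-1]\cup\{v\}\enspace,\]
and the monomial comes from the term of $F$ with one-digits at positions $t-e$
and $v-e$. If no other monomial of $f$ with the same $T$ is quadratic in the
$Y_i$, then $s_{\{t,v\}}=0$ for all $\beta\in W\setminus\ftwo$. So $W$ lies in
a proper subfield, and we are done.

Otherwise, let $t'$ and $[e',t'-1]$ belong to a second such monomial. We have
$t'\neq t$, since $t$ and $E$ determine the monomial. As $t,t'\notin E$, the
intervals $[e,t-1]$ and $[e',t'-1]$ are disjoint. Each of them misses only one
element of $E$, so $E=\{e,e'\}$, $t=e+1$ and $t'=e'+1$. The two monomials then
come from the terms $z^{2+2^k}$ and $z^{2+2^{m-k}}$ of $F$, where $k=e'-e$ and
$2\leq k\leq m-2$.

We may therefore assume that every quadratic term of $F$ has the form
$z^{2+2^k}$ with $2\leq k\leq m-2$, and that $z^{2+2^{m-k}}$ also occurs. Fix
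one such $k$. In the product $F\cdot F^{2^k}$, the exponent with one-digits at
$0,1,k,k+1$ can arise only from two quadratic terms with disjoint digits. The
first has a digit at $1$ and none at $0$. The second has a digit at $k+1$. So
their digits are $\{1,k\}$ and $\{k+1,0\}$, and the coefficient is
\[\lambda_{2+2^k}\big(\lambda_{2+2^{m-k}}\big)^{2^k}\neq 0\enspace.\]
This contradicts Property~\ref{it:glynn}.
\end{IEEEproof}

\subsection{Classification and Linearity Index}

\begin{theorem}
 \label{th:niho}
For a Niho bent function $f$ in $2m$ variables, the following are equivalent:
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{enumerate}
\item $f\in\Mc$;
\item some line is an $\M$-subspace of $f$;
\item after a change of coordinates and the addition of a linear function,
    $f(x,y)=\Tr(x^{q-2^i}y^{2^i})$ with $0<i<m$ and $\gcd(i,m)=1$.
\end{enumerate}
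Thus $\Hc\cap\Mc$ meets exactly $\varphi(m)$ EA-equivalence classes, where
$\varphi$ is Euler's function. They are represented by the quadratic function
and the Leander-Kholosha functions.
\end{theorem}

\begin{IEEEproof}
The function in (c) is linear in $y$, so (c) implies (a). If (b) holds, choose
coordinates in which the line is $x=0$. Then $F$ is additive, and
Property~\ref{it:payne} gives (c) after $y$ is rescaled.

Assume (a), and let $W$ be an $\M$-subspace of dimension $m$. By
(\ref{it:low}), we may assume that $f$ has level at least three. If $W$ is a
line, we have (b). Otherwise, choose coordinates in which $W$ contains
$a=(1,0)$ and $b=(0,1)$. By Lemma~\ref{le:indep}, $m=4$ and $\Psi$ has
quadratic part (\ref{eq:m4}). For $v=(v',v'')\in W$, the equations
$D_aD_v\Psi=D_bD_v\Psi=0$ read
\[\begin{split}
c_0(v'^2+v'^4)+c_1(v''^2+v''^4)&=0\enspace,\\
c_1(v'^2+v'^4)+c_2(v''^2+v''^4)&=0\enspace.
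\end{split}\]
At least one of them is nontrivial, so one of the forms $x$, $y$, $x+y$ maps
$W$ into $\ftwo$. Hence $W$ meets a line in dimension at least three. Proper
subfields of $\F_{16}$ have dimension at most two, so Lemma~\ref{le:dep} shows
that this line is an $\M$-subspace. This proves (b).

Finally, the functions in (c) have distinct algebraic degrees $m-i+1$, so they
are pairwise EA-inequivalent.
\end{IEEEproof}

\begin{note}
Write $f=\Tr(\phi)$ with $\phi(x,y)=xF(yx^{q-2})$. The points
$(x:y:\phi(x,y))$ form an oval with nucleus $(0:0:1)$. Changes of coordinates
and additions of linear functions correspond to the projectivities fixing this
nucleus. So Theorem~\ref{th:niho} says that $f\in\Mc$ if and only if its oval
is a translation oval. In particular, every Niho bent function coming from a
hyperoval that is not a translation hyperoval lies outside $\Mc$. This covers
the exponentially many classes obtained in \cite{Ab19} from the Payne,
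Cherowitzo, Subiaco and Adelaide hyperovals. It also covers any new hyperoval
that may be found.
\end{note}

\begin{theorem}
 \label{th:index}
Let $m\geq 5$, and let $f$ be a Niho bent function outside $\Mc$. Every
$\M$-subspace of $f$ of dimension at least two is contained in $\F_{2^d}v$ for
some $v\in V$ and some proper divisor $d$ of $m$. Moreover, in coordinates
with $v=(0,1)$, the o-polynomial of $f$ has algebraic degree at most three.
Hence $\ind(f)$ is at most the largest proper divisor of $m$, and $\ind(f)=1$
when $m$ is prime.
\end{theorem}

\begin{IEEEproof}
By (\ref{it:low}), $f$ has level at least three. By Lemma~\ref{le:indep}, the
subspace cannot contain two vectors independent over $\fq$, so it lies in a
line. Take a nonzero $v$ in the subspace and choose coordinates with
$v=(0,1)$. Since $f\notin\Mc$, the o-polynomial is not additive, and
Lemma~\ref{le:dep} applies.
\end{IEEEproof}

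\subsection{Bent Functions from o-Monomials}

\begin{proposition}
 \label{pr:mon}
The Niho bent function obtained from an o-monomial $z^j$ with $0<j<q$ belongs
to $\Mc$ if and only if $j$ or $q-j$ is a power of two.
\end{proposition}

\begin{IEEEproof}
The function $f=\Tr(x^{q-j}y^j)$ is affine in $y$ exactly when $j$ is a power
of two, and affine in $x$ exactly when $q-j$ is. If $f$ has level at most two,
then $j$ is $2^{m-1}$, $2^{m-2}$ or $q-2^{m-2}$, and the claim holds.

Assume that the level is at least three and that $f\in\Mc$. By
Theorem~\ref{th:niho}, some line $\fq v$ is an $\M$-subspace. Here $\Psi$ is a
single monomial with letters at positions $1$ and $2$. Take
$\beta\notin\ftwo$. If both coordinates of $v$ were nonzero, the monomial
obtained by deleting these two letters would occur in $D_vD_{\beta v}\Psi$
with a nonzero multiple of $\beta^2+\beta^4$ as its coefficient. This
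contradicts (\ref{it:psi}). So the line is a coordinate axis.
\end{IEEEproof}

\begin{note}
Univariate forms were found in \cite{BuKhCaHe14} for the bent functions
obtained from the following o-monomials:
\[\begin{array}{ll}
z^6,&m\geq 5\ \mbox{odd},\\
z^{2^{2k}+2^k},&m=4k-1\geq 7,\\
z^{2^{3k+1}+2^{2k+1}},&m=4k+1\geq 9,\\
z^{2^k+2},&m=2k-1\geq 5,\\
z^{3\cdot 2^k+4},&m=2k-1\geq 7.
\end{array}\]
By Proposition~\ref{pr:mon}, all these functions lie outside $\Mc$. The
o-monomial $z^{2^k+2}$ describes a translation hyperoval \cite{BuKhCaHe14}, so
membership in $\Mc$ depends on the oval and not only on the hyperoval.
\end{note}

\section{$\PS$ Bent Functions in Class $\Mc$}
 \label{sec:ps}
In this section, we apply the same calculus to class $\PS$. The exponents $j$
and $q-1-j$ in (\ref{eq:PS}) have complementary digits. So every monomial of
$f$ has a letter at each position, and $\lambda_j$ is the coefficient of the
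monomial having $Y$ at the one-digits of $j$.

For a line $P$, choose coordinates in which $P$ is $x=0$ and put
$g_P(z)=f(1,z)$. This function is determined by $P$ up to an invertible
substitution $z\mapsto\alpha z+\gamma$. If $g_P$ has algebraic degree greater
than two, put $\delta_P=1$. Otherwise, let $\delta_P$ be the greatest common
divisor of $m$ and all differences $i-k$ such that $z^{2^i+2^k}$ with
$i\neq k$ occurs in $g_P$. This number does not depend on the coordinates, and
$\delta_P=m$ if and only if $g_P$ is affine.

\begin{theorem}
 \label{th:ps}
Let $m\geq 3$ and $f\in\PS$. A subspace of dimension at least two is an
$\M$-subspace of $f$ if and only if it is contained in $\F_{2^{\delta_P}}v$
for some line $P$ and some $v\in P$. Hence
\[\ind(f)=\max_P\delta_P\enspace.\]
Moreover, $f\in\Mc$ if and only if $f(x,y)=\Tr(x^{q-2}y)$ after a change of
coordinates. Exactly $2(q^2-1)$ of the $\binom{q+1}{q/2}$ functions in $\PS$
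belong to $\Mc$.
\end{theorem}

\begin{IEEEproof}
Assume first that $D_aD_bf=0$ for $a=(1,0)$ and $b=(0,1)$. In (\ref{eq:A}),
only disjoint $I$ and $J$ act nontrivially on $f$, and the resulting monomials
have the set of gaps $I\cup J$. Sets of two gaps show that $\lambda_j=c_w$
depends only on the number $w$ of one-digits of $j$. Sets of three gaps then
give
\[3c_{w+1}+3c_{w+2}=0\quad\mbox{for}\quad 0\leq w\leq m-3\enspace.\]
So $c_1=\dots=c_{m-1}$, and $f$ is a linear combination of $x^{q-1}$,
$y^{q-1}$ and $(x+y)^{q-1}$. Thus $f$ is constant outside three lines. Its
support then consists of at most $3$ or at least $q-2$ lines, which is
impossible for $q\geq 8$. Hence every $\M$-subspace lies in a line $P$.

Choose coordinates in which the subspace is $\{0\}\times W$ with $1\in W$. Let
$\beta\in W\setminus\ftwo$ have degree $d$. The terms of (\ref{eq:B}) produce
different sets of gaps, so $s_K\eta_Kf=0$ for each $K$. In other words,
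$s_K=0$ whenever $K$ is a set of at least two one-digits of an exponent $j$
with $\lambda_j\neq 0$. By Proposition~\ref{pr:der}, the one-digits of such a
$j$ are congruent modulo $d$, and there are at most two of them. So $g_P$ has
degree at most two and $d$ divides $\delta_P$. This proves
$W\subseteq\F_{2^{\delta_P}}$.

Conversely, let $\delta_P>1$. Then $f$ has degree at most two in the $Y_i$,
and every product $Y_iY_k$ in it has $i\equiv k\pmod{\delta_P}$. For
$\alpha,\beta\in\F_{2^{\delta_P}}$, the operator $D_{(0,\alpha)}D_{(0,\beta)}$
maps this product to
$\alpha^{2^i}\beta^{2^k}+\alpha^{2^k}\beta^{2^i}=0$. So
$\{0\}\times\F_{2^{\delta_P}}$ is an $\M$-subspace, and the coordinates can be
chosen so that $(0,1)$ is any given nonzero $v\in P$.

It follows that $f\in\Mc$ if and only if some $g_P$ is affine. In that case
$f(0,1)=\lambda_{q-1}=0$, so $g_P$ is balanced. Thus
$g_P(z)=\Tr(\alpha z+\gamma)$ with $\alpha\neq 0$, and a change of coordinates
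makes it $\Tr(z)$. For each $P$, there are $2(q-1)$ such functions. Two lines
cannot both have this property. Indeed, taking them as the axes, each monomial
of $f$ would have at most one letter $X$ and at most one letter $Y$, whereas
$m\geq 3$. This gives the count $2(q-1)(q+1)$.
\end{IEEEproof}

\begin{note}
For $m=2$, all bent functions are quadratic and belong to $\Mc$. For $m=3$,
the count is $126=\binom{9}{4}$, so all of $\PS$ lies in $\Mc$, as is known
for bent functions in six variables. For $m=4$, only $510$ of the $24310$
functions do.
\end{note}

\begin{note}
 \label{no:values}
For $m\geq 5$, the values of the index on $\PS$ are exactly $m$ and the
divisors $\delta\leq m/3$ of $m$. Counting letters as above shows that at most
one $g_P$ has degree at most two, and such a $g_P$ is balanced. If
$\delta_P=m/2$, its quadratic part is the absolute trace of $\F_{2^{m/2}}$
applied to a nonzero multiple of $z^{2^{m/2}+1}$. Then $g_P$ is bent and cannot
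be balanced. For a divisor $\delta\leq m/3$, take
$g_P(z)=\Tr(z^{2^\delta+1}+\gamma z)$ with $\Tr(1+\gamma)=1$. This function is
balanced, since $g_P(z+1)=g_P(z)+1$, and it has $\delta_P=\delta$.
\end{note}

\section{Conclusions}
Theorems~\ref{th:niho} and~\ref{th:ps} determine the intersections of $\Mc$
with Dillon's classes $\Hc$ and $\PS$ for all $m$. In both cases, a function
is in $\Mc$ only for the obvious reason that it is affine on the cosets of a
member of the spread. The function $\Tr(x^{q-2}y)$ is EA-equivalent to the
Niho bent function obtained from $z^2$. Hence it represents the only
EA-equivalence class that meets all three of $\Hc$, $\PS$ and $\Mc$.

\begin{table}
\caption{Linearity index for $m\geq 5$}
 \label{ta:1}
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{c|l|l}
\hline Class&Condition&$\ind(f)$\\
\hline $\Hc$&translation oval&$m$\\
 &any other oval, $m$ prime&$1$\\
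 &any other oval, $m$ composite&at most $m/p$\\
\hline $\PS$&some $g_P$ is affine&$m$\\
 &some $g_P$ has degree two&$\delta_P\leq m/3$\\
 &all $g_P$ have degree at least three&$1$\\
\hline
\end{tabular}
\end{table}

Table~\ref{ta:1} collects the results on the linearity index, with $p$
denoting the least prime divisor of $m$. In one row we have only a bound. We
do not know whether, for composite $m\geq 6$, a Niho bent function outside
$\Mc$ can have index greater than one. By Theorem~\ref{th:index}, it would
have to come from a non-additive o-polynomial of algebraic degree at most
three.

\begin{thebibliography}{99}

\bibitem{Ro76}
O.~S. Rothaus, ``On `bent' functions,'' \emph{J. Combin. Theory Ser. A},
vol.~20, pp. 300--305, 1976.

\bibitem{McFa73}
R.~L. McFarland, ``A family of difference sets in non-cyclic groups,''
\emph{J. Combin. Theory Ser. A}, vol.~15, pp. 1--10, 1973.

\bibitem{PaPoZhKu26}
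E.~Pasalic, A.~Polujan, F.~Zhang, and S.~Kudin, ``Bent functions and the
completed Maiorana-McFarland class,'' arXiv:2608.21461, 2026.

\bibitem{Di74}
J.~F. Dillon, ``Elementary Hadamard difference sets,'' Ph.D. dissertation,
University of Maryland, 1974.

\bibitem{WeFeQi07}
G.~Weng, R.~Feng, and W.~Qiu, ``On the ranks of bent functions,''
\emph{Finite Fields Appl.}, vol.~13, pp. 1096--1116, 2007.

\bibitem{Al26}
S.~Alkan, N.~Anbar, A.~Avrantini, E.~Etxabarri-Alberdi, T.~Kalayc{\i}, and
B.~Toesca, ``On generalizations of Maiorana-McFarland and $\PS$ functions,''
arXiv:2603.28485, 2026.

\bibitem{CaMe11}
C.~Carlet and S.~Mesnager, ``On Dillon's class $H$ of bent functions, Niho
bent functions and o-polynomials,'' \emph{J. Combin. Theory Ser. A}, vol.~118,
pp. 2392--2410, 2011.

\bibitem{Do06}
H.~Dobbertin, G.~Leander, A.~Canteaut, C.~Carlet, P.~Felke, and P.~Gaborit,
``Construction of bent functions via Niho power functions,'' \emph{J. Combin.
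Theory Ser. A}, vol.~113, pp. 779--798, 2006.

\bibitem{LeKh06}
G.~Leander and A.~Kholosha, ``Bent functions with $2^r$ Niho exponents,''
\emph{IEEE Trans. Inf. Theory}, vol.~52, pp. 5529--5532, 2006.

\bibitem{CaHeKhMe11}
C.~Carlet, T.~Helleseth, A.~Kholosha, and S.~Mesnager, ``On the dual of bent
functions with $2^r$ Niho exponents,'' in \emph{Proc. IEEE Int. Symp. Inf.
Theory}, 2011.

\bibitem{BuCaHeKhMe12}
L.~Budaghyan, C.~Carlet, T.~Helleseth, A.~Kholosha, and S.~Mesnager, ``Further
results on Niho bent functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~58,
pp. 6979--6985, 2012.

\bibitem{BuKhCaHe14}
L.~Budaghyan, A.~Kholosha, C.~Carlet, and T.~Helleseth, ``Univariate Niho bent
functions from o-polynomials,'' arXiv:1411.2394, 2014.

\bibitem{BaSi00}
M.~Bardoe and P.~Sin, ``The permutation modules for $\GL(n+1,\F_q)$ acting on
${\mathbb P}^n(\F_q)$ and $\F_q^{n+1}$,'' \emph{J. London Math. Soc.},
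vol.~61, pp. 58--80, 2000.

\bibitem{PoPo20}
A.~Polujan and A.~Pott, ``Cubic bent functions outside the completed
Maiorana-McFarland class,'' \emph{Des. Codes Cryptogr.}, vol.~88,
pp. 1701--1722, 2020.

\bibitem{Hi98}
J.~W.~P. Hirschfeld, \emph{Projective Geometries over Finite Fields}, 2nd~ed.
Oxford University Press, 1998.

\bibitem{Pa71}
S.~E. Payne, ``A complete determination of translation ovoids in finite
Desarguian planes,'' \emph{Atti Accad. Naz. Lincei Rend.}, vol.~51,
pp. 328--331, 1971.

\bibitem{Gl89}
D.~G. Glynn, ``A condition for the existence of ovals in ${\rm PG}(2,q)$, $q$
even,'' \emph{Geom. Dedicata}, vol.~32, pp. 247--252, 1989.

\bibitem{Ab19}
K.~Abdukhalikov, ``Equivalence classes of Niho bent functions,''
arXiv:1903.04450, 2019.

\end{thebibliography}

\end{document}
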